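# Gibbs and Bayes learning with perceptrons for arbitrarily structured patterns, teachers and priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the generalization error of a perceptron that learns a noise-free rule from $p$ Gaussian patterns. The pattern covariance, the teacher and the covariance of the student's Gaussian prior are arbitrary, and $p$ need not be proportional to the input dimension $N$. If an effective dimension $d$ satisfies $1\ll d\ll p$ and one regularity condition holds, we prove that the Gibbs and Bayes errors are asymptotically $c_G\,d/p$ and $c_B\,d/p$. The constants are explicit functions of two logarithmic slopes $u,v$ of the structure. They fill the intervals $(\frac12,1)$ and $(0,1)$, and take the classical values $0.625$ and $0.442$ exactly when $u+v=1$. In particular, the laws $0.625/\alpha$ and $0.442/\alpha$, with $\alpha=p/N$, hold for every teacher as long as the condition number of the patterns is $o(\alpha^2)$, and the exponent 2 is sharp. For power-law spectra we obtain both the exponent and the prefactor of the learning curve.

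## 1 Introduction

A student perceptron that learns from a teacher perceptron is the basic solvable model of generalization. For uncorrelated patterns and large $\alpha=p/N$, a random student compatible with the examples has error $0.625/\alpha$ [2]. The majority vote of all such students has error $0.442/\alpha$ [3], and so does their centre of mass [4].

Dirscherl, Schottky and Krey [1] asked what remains of this when patterns and teacher are correlated. For two correlated pattern segments and an uncorrelated teacher, their replica calculation gives the same two laws. They expected this to persist for a correlated teacher, and they expected the centre of mass to remain as good as the vote.

Much has since been proved for $p$ proportional to $N$. This includes Gardner's formula [5, 6], the Bayes-optimal error for isotropic patterns [7], results on mismatched posteriors and interpolators [8–11], and convex risk minimization with general covariances [12]. These results do not describe spectra spread over many scales, where the number of directions being learned is far below both $p$ and $N$. Dimension-free formulas with small *relative* error are known for ridge regression [13, 14]. For noise-free classification with power-law spectra, Cui et al. [15] predicted the exponent of the maximal-margin classifier by using proportional formulas outside their proven range.

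In the following we prove a dimension-free law for Gibbs and Bayes learning, with a fixed teacher and a prior that need not match it. It confirms the expectations of [1] for Gaussian patterns, shows where the classical constants cease to hold, and gives the constants that replace them.

We use the cavity method [16, 6], and log-concavity in the spirit of [5]. The main obstacle is that the constraints are hard and the prior gives no useful strong convexity on the scale of the posterior. Section 3.3 overcomes this by extracting curvature from the examples themselves.

## 2 Basic definitions

The patterns $\xi^1,\dots,\xi^p$ are independent $\mathcal N(0,\mathbf C^P)$ vectors with labels $\sigma^\mu=\operatorname{sign}(B\cdot\xi^\mu)$. The student's prior is $\mathcal N(0,\mathbf C^S)$. Both matrices are positive definite, and they need not commute. A linear change of variables makes the patterns isotropic and turns the prior into
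$$\Pi=\mathcal N(0,\Lambda),\qquad \Lambda=(\mathbf C^P)^{1/2}\mathbf C^S(\mathbf C^P)^{1/2}.$$
We normalize the transformed teacher to $|B|=1$. The error $\epsilon(J)$ of a student $J$ is its angle with $B$, divided by $\pi$.

The version space is $\mathcal V=\{J:\sigma^\mu\xi^\mu\cdot J>0\ \forall\mu\}$, and the posterior is $\nu_*=\Pi(\cdot\,|\mathcal V)$. Writing $\nu(f)$ for the average of $f$ under $\nu$, the Gibbs error is $\epsilon_G=\nu_*(\epsilon)$.

The structure enters through $M=\Lambda(\Lambda+\kappa)^{-1}$, $\kappa>0$. Define the *effective dimension* and the *bias*
$$d(\kappa)=\operatorname{tr}M,\qquad b(\kappa)=B\cdot(I-M)B,$$
and their logarithmic slopes
$$u=\frac{\kappa b'}{b}=1-\frac{|(I-M)B|^2}{b},\qquad v=-\frac{\kappa d'}{d}=1-\frac{\operatorname{tr}M^2}{d}.\tag{1}$$
Both slopes lie in $(0,1)$ and are uniformly Lipschitz in $\ln\kappa$. Let $\kappa_0$ be the unique root of $d(\kappa)=p\sqrt{b(\kappa)}$. "Near $\kappa_0$" means uniformly for $\kappa/\kappa_0$ in any fixed compact subset of $(0,\infty)$.

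We consider any sequence of problems $(N,p,\Lambda,B)$ such that, for some fixed $u_0>0$,
$$d(\kappa_0)\to\infty,\qquad d(\kappa_0)/p\to0,\qquad u\ge u_0\ \text{ near }\kappa_0,\ \text{eventually}.\tag{H}$$
Limits of random quantities are in probability, $\simeq$ means that the ratio tends to 1, and "whp" means with probability tending to 1. Positive constants $c,K$ may change from line to line but do not vary along the sequence.

Let $\varphi,\Phi$ be the normal density and distribution function, let $\psi=\varphi/\Phi$, and let $z$ be standard normal. For $q\ge0$ put
$$A(q)=\mathbb E\!\int_0^\infty\! t\,\psi(t+\sqrt q z)\,dt,\quad C(q)=\mathbb E\,\psi(\sqrt q z),\quad D(q)=\mathbb E\!\int_0^\infty\!\psi(t+\sqrt q z)^2dt,$$
$$c_G(q)=\frac{\sqrt{1+q}}{\sqrt{2\pi}\,C(q)},\qquad c_B(q)=\frac{\sqrt q}{\sqrt{2\pi}\,C(q)}.$$

**Lemma 1.** *For $u\in(0,1]$ and $v\in[0,1]$, the equation*
$$uA(q)+vD(q)=C(q)\tag{2}$$
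*has a unique root $q(u,v)\ge0$. It is continuous in $(u,v)$ and equals 1 exactly when $u+v=1$. As $q$ runs from 0 to $\infty$, $c_G$ increases strictly from $\frac12$ to 1, and $c_B$ from 0 to 1.*

*Proof.* We use $\psi'(z)=-\psi(z)(z+\psi(z))$, $-1<\psi'<0$ and $\psi''>0$ [18]. Integration by parts gives
$$A'=C/2,\qquad C'>0,\qquad D'=-\mathbb E(\psi\psi')(\sqrt qz)<C,\qquad A+D=(1+q)C.\tag{3}$$
Differentiating the last identity yields $(1+q)C'<C/2$, so $c_G$ and $c_B$ increase. Since $A/C<1+q$, it also gives
$$(A/C)'=\tfrac12-AC'/C^2\in(0,\tfrac12).$$
Thus $A/C$ and $D/C$ both increase strictly, and their sum is 1 at $q=0$. We have $C(0)=\sqrt{2/\pi}$, while $C\simeq\sqrt{q/2\pi}$ and $A/C\simeq q/3$ for large $q$. Finally $A(1)=-\int\Phi\ln\Phi=\int\varphi^2/\Phi=C(1)$, so $D(1)=C(1)$ as well. ∎

The known value $C(1)\approx0.9032$ gives $c_G(1)\approx0.625$ and $c_B(1)\approx0.442$.

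## 3 Gibbs learning

The general result is the following.

**Theorem 1.** *Assume (H). There is a $\kappa$, possibly depending on the examples, with $\kappa/\kappa_0$ bounded away from 0 and $\infty$, such that for $q=q(u(\kappa),v(\kappa))$*
$$d(\kappa)^2\simeq\frac{2\,C(q)^3}{\pi A(q)}\;p^2\,b(\kappa),\tag{4}$$
$$\epsilon_G\simeq c_G(q)\,\frac{d(\kappa)}{p}.\tag{5}$$
*If $q(u,v)\to q_\infty$ near $\kappa_0$, then (5) holds with $q=q_\infty$ and with the unique deterministic $\kappa$ that makes (4) an equality.*

For the proof put $n=d(\kappa_0)$ and $L=p/n\to\infty$. The scale of $\Lambda$ affects no error, so we choose it to make $\kappa_0=1/n$. Let $P=I-BB^{\mathsf T}$ and write
$$J=L\rho B+w,\qquad x=(\rho,w),\qquad \sigma^\mu\xi^\mu=(t_\mu/L)B+g_\mu,$$
with $w,g_\mu\perp B$. The $g_\mu$ are standard Gaussian in $B^\perp$ and independent of the $t_\mu\ge0$. The constraints read $h_\mu=t_\mu\rho+g_\mu\cdot w>0$, and
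$$\sum_\mu\mathbb Ef(t_\mu)=n\sqrt{2/\pi}\int_0^\infty f(t)\,e^{-t^2/2L^2}dt.\tag{6}$$

For $\kappa=y\kappa_0$ with fixed $y\ge1$, (1) and (H) give $n/y\le d\le n$ and $y^{u_0}\le L^2b\le y$. For $y\le1$ these inequalities are reversed. The vector $\beta=L(I-M)B$ satisfies
$$|\beta|^2=(1-u)L^2b,\qquad \beta\cdot B=Lb=O(1/L).\tag{7}$$

### 3.1 Size of the version space

Introduce the Gaussian measures $\gamma_\kappa=Z_\kappa^{-1}e^{-|w|^2/2\kappa}\,\Pi$, written $\gamma_0,Z_0$ at $\kappa_0$. Here $Z_\kappa=[b\det(I+\Lambda/\kappa)]^{-1/2}$, which has logarithmic slope $(d-u)/2$. Hence $Z_{y\kappa_0}\ge e^{-Kn}Z_0$ for fixed $y<1$. For all $y,R\ge1$,
$$Z_{y\kappa_0}\le y^{n/2}Z_0,\qquad \Pi(|w|\le R)\le e^{n/2}Z_{R^2\kappa_0}\le(2R)^nZ_0.\tag{8}$$

By the rank-one inversion formula, under $\gamma_\kappa$
$$J=\zeta+\tau(LB-\beta),\qquad \zeta\sim\mathcal N(0,\kappa M),\quad \tau\sim\mathcal N(0,\kappa/L^2b),\tag{9}$$
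with $\zeta,\tau$ independent, and $\operatorname{Var}\rho\le\kappa/L^2b$. For $\kappa\le\kappa_0$, the covariance of $x$ therefore has trace $O(1)$ and norm $O(1/n)$.

Let $Q$ project onto a subspace of $B^\perp$ with codimension at most $n/2$ in $\mathbb R^N$. The eigenvalues $m_j$ of $QMQ$ at $\kappa_0$ lie in $[0,1]$ and sum to at least $n/2$. The inequalities of Anderson and Chernoff give, for all $w_0$ and $\vartheta>0$,
$$\gamma_0(|Qw-w_0|\le\vartheta)\le e^{n/2}\prod_j(1+m_j/\vartheta^2)^{-1/2}\le(e\vartheta)^{n/2}.\tag{10}$$

**Lemma 2.** *There is a set $\Omega_0=\{\rho\ge2c_0,\ |x|\le K_0\}$, with constants $c_0,K_0>0$, such that whp $\Pi(\mathcal V\cap\Omega_0)\ge e^{-Kn}Z_0$, and*
$$\nu_*\big((1+|x|+L\epsilon)\,1_{\Omega_0^c}\big)\to0.$$

*Proof. Lower bound.* Fix a small $\vartheta$ and take $\kappa=\vartheta^{2/u_0}\kappa_0$, so that $|\beta|^2\le L^2b\le\vartheta^2$. We claim that whp some $\Delta$ satisfies
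$$\Delta\cdot M^{-1}\Delta\le4\vartheta^2,\qquad g_\mu\cdot(\Delta-\beta)+t_\mu/2\ge0\quad\forall\mu.\tag{11}$$

Let $G$ have rows $g_\mu$. Let $w=P(\Delta-\beta)$, with $\Delta$ ranging over the ellipsoid in (11), so $|w|\le3\vartheta$. Let $a$ range over the nonnegative unit vectors of $\mathbb R^p$. By convex separation, failure of (11) means $\min_a\max_w a\cdot(Gw+t/2)<0$. Gordon's theorem [19, Theorem 3] bounds the probability of this by twice the probability that
$$\min_a\max_w\big[\,|w|\,a\cdot g'+w\cdot g''+a\cdot t/2\,\big]\le0,$$
where $g'\in\mathbb R^p$ and $g''\in B^\perp$ are standard Gaussian.

The choice $\Delta=\vartheta Mg''/\sqrt d$ is whp admissible and gives $w\cdot g''\ge\vartheta\sqrt n/2$. The other two terms sum to at least $-\big[\sum_\mu(3\vartheta|g'_\mu|-t_\mu/2)_+^2\big]^{1/2}$. By (6) and Chebyshev's inequality, this is whp at least $-K\vartheta^{3/2}\sqrt n$ with an absolute $K$. The claim follows for small $\vartheta$.

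The student $J_0=4(LB-\beta+\Delta)$ has $h_\mu(J_0)\ge t_\mu$ for all $\mu$. By (9), its squared Cameron–Martin norm for $\gamma_\kappa$ is $O(n)$. Also $\mathcal V\supset J_0+\mathcal S$, where $\mathcal S$ is the symmetric set $\{|\rho|<\frac12,\ |g_\mu\cdot w|<t_\mu/2\ \forall\mu\}$. The Cameron–Martin formula and Šidák's inequality for slabs [20] give
$$\gamma_\kappa(\mathcal V)\ge e^{-Kn}\,\gamma_\kappa(|\rho|<\tfrac12)\prod_\mu\gamma_\kappa(|g_\mu\cdot w|<t_\mu/2).$$
By (6), the logarithm of the product has mean and variance $O(n)$. So $\gamma_\kappa(\mathcal V)\ge e^{-Kn}$ whp. Gaussian concentration lets us restrict to a ball $\mathcal B=\{|x|\le R_1\}$ of fixed large radius. Thus whp
$$\Pi(\mathcal V\cap\mathcal B)\ge e^{-K_1n}Z_0.\tag{12}$$

*Upper bounds.* A fixed student lies in $\mathcal V$ with probability at most $e^{-nL\epsilon}$. Consider the shell $\mathcal A=\{R\le|x|\le4R\}$ for a fixed large $R\ge R_1$, and put $T=R^{u_0/2}$.

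By (8), the part of $\mathcal A$ with $L\epsilon>T$ contributes at most $(8Re^{-T})^nZ_0$ to $\mathbb E\,\Pi(\mathcal V\cap\mathcal A)$. On the remaining part $|w|\le4T\rho$, so $\rho\ge R/5T$. Take $\kappa=y\kappa_0$ with $y=500^{1/u_0}R$, so that $L^2b\ge500T^2$. The prior mass of this part is at most
$$Z_\kappa\,e^{8R^2/\kappa}\,\gamma_\kappa(\rho\ge R/5T)\le y^{n/2}e^{-2nR^2/y}Z_0.$$
For large $R$, Markov's inequality and (12) therefore give $\nu_*(\mathcal A)\le e^{-n}\nu_*(\mathcal B)$ whp.

For $j\ge2$ let $\mathcal A_j=\{jR\le|x|\le(j+1)R\}$. Then $\frac2j\mathcal A_j+(1-\frac2j)\mathcal B\subset\mathcal A$. Since $\nu_*$ is log-concave, $\nu_*(\mathcal A_j)\le e^{-nj/2}$. Hence whp $\nu_*(|x|>T')\le2e^{-nT'/4R}$ for all $T'\ge2R$.

Moreover,
$$\mathbb E\,\Pi(\mathcal V\cap\{L\epsilon>T',\,|w|\le T'\})\le(2T'e^{-T'})^nZ_0.$$
Integrating both bounds over $T'$ gives $\nu_*((L\epsilon-T_0)_+)\to0$ for a large constant $T_0$. Finally, (10) and (12) give $\nu_*(|w|\le c)\to0$ for small $c$. Where $|w|>c$ and $L\epsilon\le2T_0$, we have $\rho\ge c/8T_0$. ∎

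### 3.2 Cavity fields

The cutoff $\chi(x)=(1-\operatorname{dist}(x,\Omega_0)/c_0)_+$ is Lipschitz and log-concave. It is supported in $\Omega=\{\rho\ge c_0,\ |x|\le K_0+c_0\}$. We work with the log-concave probability measure $\nu\propto\chi1_{\mathcal V}\Pi$ and write $\langle f\rangle=\nu(f)$. Its order parameters are
$$\bar\rho=\langle\rho\rangle,\qquad m=\langle w\rangle,\qquad \Gamma=\operatorname{Cov}_\nu(w),\qquad s^2=\operatorname{tr}\Gamma.$$

A *cavity measure* $\nu'\propto\chi1_{\mathcal V'}\Pi$ is defined in the same way from a subset of the patterns. Call it *regular* if $\Pi(\chi1_{\mathcal V'})\ge e^{-Kn}Z_0$, with $K$ from Lemma 2. Then $\nu$ is regular whp, and removing patterns preserves regularity. A regular measure is at most $e^{K'n}\gamma_0$, so (10) gives
$$\nu'(|Qw-w_0|\le c)\le e^{-n}\quad\text{for all such }Q,w_0.\tag{13}$$
In particular $s\ge c$ whp.

We use the theorem of Lee and Vempala [21]: a log-concave vector with covariance $\Sigma$, in any dimension, satisfies
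$$\operatorname{Var}f\le K(\operatorname{tr}\Sigma^2)^{1/2}\,\mathbb E|\nabla f|^2.\tag{14}$$
The next lemma is the familiar two-replica argument for random projections [17].

**Lemma 3.** *Fix $k$. Under a log-concave $\nu'$, let $\zeta_1,\dots,\zeta_k$ be centred affine vector functions of $x$ whose covariances have bounded trace and vanishing norm. Put $s_0^2=\sum_j\nu'(|\zeta_j|^2)$. For independent standard Gaussian vectors $g_j$, uniformly over functions $|f|\le1$ not depending on them,*
$$\mathbb E_g\Big|\nu'\big(fe^{i\sum_jg_j\cdot\zeta_j}\big)-\nu'(f)\,e^{-s_0^2/2}\Big|^2\to0.$$

*Proof.* With a second replica $\zeta'$, the left side is at most the average of
$$\Big|e^{-\sum|\zeta_j-\zeta_j'|^2/2}-e^{-s_0^2/2}\big(e^{-\sum|\zeta_j|^2/2}+e^{-\sum|\zeta'_j|^2/2}\big)+e^{-s_0^2}\Big|.$$
By (14), $|\zeta_j|^2$ concentrates at its mean. The second moment of $\zeta_j\cdot\zeta_j'$ is the trace of the squared covariance, which vanishes. ∎

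All laws to which we apply the lemma are tight. Closeness of their characteristic functions therefore implies closeness in the weak topology.

### 3.3 Replica symmetry

**Lemma 4.** *The covariance matrix $\Sigma$ of $x$ under $\nu$ satisfies $\operatorname{tr}\Sigma^2\to0$.*

*Proof.* Fix $T\ge1$. Call a pattern *marked* if it is drawn conditionally on $t\in[T,T+1]$. Replacing a fixed number $j$ of the $p$ patterns by marked ones changes the law of the unordered sample by $o(1)$ in total variation. Indeed, the likelihood ratio is the $j$-th falling factorial of the number of $t_\mu$ in this window, divided by its mean. That number is binomial with mean of order $n$.

Put $H=2(K_0+c_0)(T+1)$ and $\phi(h)=\min(h_+,H)$. We first show that after two marked patterns are added to the $p$ ordinary ones,
$$\operatorname{Cov}(\phi(h_1),\phi(h_2))\to0.\tag{15}$$
By the preceding remark, we may instead use $k$ marked and $p-k+2$ ordinary patterns, for any fixed $k\ge2$. Let $\nu'$ be the measure of the ordinary ones, with mean $m'$ of $w$.

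Let $Q$ project in $B^\perp$ orthogonally to the top $\lfloor\sqrt n\rfloor$ eigenvectors of $\operatorname{Cov}_{\nu'}(w)$. The covariance of $\zeta=Q(w-m')$ has norm $O(n^{-1/2})$. By (13), its trace $s_Q^2$ lies whp in $[c,K]$. Write the marked fields as $h_j=\ell_j+g_j\cdot\zeta$. Up to an additive constant, $\ell_j$ does not involve $Qg_j$. By Lemma 3, the law of $(h_j)_{j\le k}$ under $\nu'$ is asymptotically that of $(\ell_j+s_Qz_j)$, with independent standard normal $z_j$.

The probability of the positive orthant is bounded away from zero in probability, so this approximation survives imposing the $k$ constraints. In the approximating model, $\ell=(\ell_j)$ then has a log-concave law multiplied by $\prod_j\Phi(\ell_j/s_Q)$. Given $\ell$, the $h_j$ are independent, and $\phi(h_j)$ has mean $F(\ell_j)$, where
$$F(\ell)=\mathbb E[\phi(\ell+s_Qz)\mid \ell+s_Qz>0].$$

The Brascamp–Lieb inequality [22] states that $\operatorname{Var}f\le\mathbb E\sum_j(\partial_jf)^2/U_j''$ for a log-concave law multiplied by $e^{-\sum_jU_j(\ell_j)}$, with $U_j''>0$. Hence
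$$\operatorname{Var}\Big(\sum_ja_jF(\ell_j)\Big)\le|a|^2\sup_\ell\frac{s_Q^2F'(\ell)^2}{-\psi'(\ell/s_Q)}\le K_T|a|^2.$$
The supremum is finite for the following reasons. We have $0\le F'\le1$, and $-\psi'\to1$ at $-\infty$. At $+\infty$, $F'=O(\ell e^{-(\ell-H)^2/2s_Q^2})$, while $-\psi'\ge c\varphi$.

So the $k\times k$ covariance matrix of the $F(\ell_j)$ has norm at most $K_T$, and its squared entries sum to at most $kK_T^2$. The marked patterns are exchangeable. The mean square of the covariance in (15) therefore has upper limit at most $K_T^2/(k-1)$. Since $k$ is arbitrary, (15) follows.

For two marked patterns independent of $\nu$, the event $0<h_1,h_2<H$ fails with average probability at most $Ke^{-cT^2}$, because $\nu$ is supported in $\Omega$. The fourth moments of the $h_j$ are $O(T^4)$. Removing both the conditioning and the truncation from (15) gives
$$\limsup\mathbb E\,|\operatorname{Cov}_\nu(h_1,h_2)|\le KT^2e^{-cT^2}.$$
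This covariance equals $(t_1,g_1)\cdot\Sigma\,(t_2,g_2)$, a Gaussian polynomial of degree two. Given $\nu,t_1,t_2$, its second moment is at least $\operatorname{tr}\Sigma^2$, since $t_1,t_2\ge1$. The $L^1$ and $L^2$ norms of such polynomials are comparable. Letting $T\to\infty$ proves the lemma. ∎

Removing one ordinary pattern changes $\nu$ by $O(1/L)$ in expected total variation. So Lemma 4 also holds for that cavity measure.

### 3.4 Equations for the order parameters

Put
$$\hat q=|m|^2/s^2,\qquad \hat\alpha=\sqrt{2/\pi}\;s/\bar\rho,\qquad V=\hat\alpha C/s^2.$$
In this subsection $A,C,D$ are evaluated at $\hat q$. The symbol $\langle\delta(h_\mu)f\rangle$ denotes the facet integral $-\partial_\tau\langle f1_{h_\mu>\tau}\rangle$ at $\tau=0^+$.

**Lemma 5.** *Let the number $e_0$, and the vector $e$ and matrices $N_1,N_2$ on $B^\perp$, be deterministic and bounded in norm. Put*
$$S=\frac1n\sum_\mu S_\mu,\qquad S_\mu=\big\langle\delta(h_\mu)\big[t_\mu e_0+g_\mu\cdot(e+N_1(w-m)+N_2m)\big]\big\rangle.$$
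*Then $S$ is bounded in probability. Suppose moreover that $S=\Xi+o(1)$, where $\Xi$ is a fixed polynomial in $\bar\rho$, in terms $e'\cdot m$, $m\cdot N'm$, $\operatorname{tr}N'\Gamma$ with bounded deterministic $e',N'$, and in bounded deterministic numbers. Then*
$$\Xi=\frac{\hat\alpha A}{\bar\rho}e_0-V\big(e\cdot m+\operatorname{tr}N_1\Gamma+m\cdot N_2m\big)+\frac{\hat\alpha D}{s^2}\operatorname{tr}N_2\Gamma+o(1).\tag{16}$$

*Proof.* Remove one pattern $(t,g)$, with field $h$, and let $\nu'$ be the cavity measure. Put $\ell_j=g\cdot N_j(w-m')$. The corresponding term is exactly
$$S_\mu=\langle\delta(h)\rangle\big(te_0+g\cdot e+g\cdot N_2m'-\langle\ell_1\rangle+\langle\ell_2\rangle\big)+\langle\delta(h)\ell_1\rangle.\tag{17}$$

*(a) Rare patterns.* Let $Y=-\ln\nu'(h>1)$. For regular $\nu'$ we claim
$$\mathbb E_g\min(Y,1)\le Ke^{-t},\qquad \mathbb P_g(Y>a)\le Ke^{-ca}\quad(0\le a\le cn).\tag{18}$$
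The first bound follows from $\min(Y,1)\le2\nu'(h\le1)$ and the support of $\nu'$.

The second adapts an estimate of Talagrand [6]. The function $G_\lambda(g)=\ln\nu'(e^{\lambda g\cdot w})$ is $K\lambda$-Lipschitz, and $\mathbb EG_\lambda\le K\lambda^2$. By (13), $k\le e^{n/2}$ samples from $\nu'$ are $c$-separated with probability at least $\frac12$. Jensen's inequality and Sudakov's minoration give $\mathbb EG_\lambda\ge c\lambda\sqrt{\ln k}-\ln k$. Optimizing over $k$, we get $\mathbb EG_\lambda\ge c\lambda^2$ for $K\le\lambda\le c\sqrt n$.

By Gaussian concentration, $G_\lambda\ge c\lambda^2$ and $G_{2\lambda}\le K\lambda^2$ outside probability $2e^{-c\lambda^2}$. The Paley–Zygmund inequality then gives $\nu'(g\cdot w>1)\ge\frac14e^{-K\lambda^2}$. Since $h\ge g\cdot w$, this proves (18).

*(b) Uniform integrability.* Concavity of $\tau\mapsto\ln\nu'(h>\tau)$ gives $\langle\delta(h)\rangle\le Y$.

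Let $\ell$ be $\ell_j$ divided by a large constant times its standard deviation, so that $\nu'(e^{|\ell|})\le e$ by log-concavity. Take $\lambda=\pm1/(1+Y)$. By Jensen's inequality, under $\nu'$ conditioned on either $h>0$ or $h>1$, the mean of $|\lambda\ell|$ is at most 1 and that of $e^{\lambda\ell}$ lies in $[1/e,e]$. The same concavity, applied to the log-concave measure $e^{\lambda\ell}\nu'$, gives $\langle\delta(h)e^{\lambda\ell}\rangle\le e(Y+2)$.

It follows that $|\langle\ell\rangle|\le1+Y$ and $\langle\delta(h)\ell^2\rangle\le K(1+Y)^3$. By the Cauchy–Schwarz inequality,
$$|S_\mu|\le KY^{1/2}(1+Y)^{3/2}(1+t+W).$$
Here $W$ is the sum of $|g\cdot e|$, $|g\cdot N_2m'|$ and the standard deviations of $\ell_1,\ell_2$, so all its moments are bounded.

Discard the terms for which $\nu'$ is irregular or $Y>cn$. By (6) and (18), whp nothing is discarded: the union bound is $Kn\int_0^\infty\min(e^{-cn},e^{-t})\,dt\to0$. The remaining terms satisfy $\mathbb E[S_\mu^2\,|\,t]\le Ke^{-t/4}$. Restricting further to $t_\mu,|S_\mu|\le R$ makes $S$ bounded in $L^2$, at an $L^1$ cost that vanishes uniformly as $R\to\infty$. So $S$ is now uniformly integrable.

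*(c) A typical term.* Fix $t$, and in this step let the order parameters be those of $\nu'$. By Lemmas 3 and 4, $(h,\ell_j)$ is asymptotically Gaussian under $\nu'$. Its mean is $(t\bar\rho+g\cdot m,\,0)$, the variance of $h$ is $s^2$, and the covariance is $\operatorname{tr}N_j\Gamma$.

Pass to subsequences along which these parameters converge. Exponential tails extend the convergence to $\nu'(e^{\lambda\ell_j}1_{h>\tau})$ for small $\lambda$. This function is log-concave in $\tau$, so its $\tau$-derivative converges. Minus that derivative is convex in $\lambda$, so the mixed derivative converges too. Thus (17) may be evaluated with the Gaussian law:
$$S_\mu=\frac{\psi}{s}\,(te_0+g\cdot e+g\cdot N_2m)+\frac{\psi'}{s^2}\operatorname{tr}N_1\Gamma+\frac{\psi^2}{s^2}\operatorname{tr}N_2\Gamma+o(1),$$
where $\psi,\psi'$ are taken at $(t\bar\rho+g\cdot m)/s$. Average the explicit terms over $g$, integrating by parts, and integrate against $\sqrt{2/\pi}\,dt$. The result is the right side of (16), which we call $\Xi_0$.

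*(d) Conclusion.* Let $\Theta=\Xi-\Xi_0$, with $s$ replaced by $\max(s,c)$ so that $\Theta$ is bounded. For any function $f$,
$$|\nu(f)-\nu'(f)|^2\le e^Y\operatorname{Var}_{\nu'}f.$$
By (14) and Lemma 4, this vanishes uniformly over 1-Lipschitz $f$. Hence $\Theta(\nu)-\Theta(\nu')\to0$ for each fixed $t$.

Exchangeability, (6) and dominated convergence now give
$$\mathbb E[\Theta S]=\mathbb E[\Theta(\nu')\Xi_0(\nu')]+o(1)=\mathbb E[\Theta\,\Xi_0]+o(1).$$
The last step holds because, averaged over $t$, the measures $\nu$ and $\nu'$ are close in total variation. On the other hand, uniform integrability gives $\mathbb E[\Theta S]=\mathbb E[\Theta\,\Xi]+o(1)$. Therefore $\mathbb E\Theta^2\to0$. ∎

*Proof of Theorem 1.* Fix $y>0$ and take $\kappa=y/n$. Apply the divergence theorem on $\mathcal V$ to a vector field $MU$, and use $M\Lambda^{-1}=(I-M)/\kappa$:
$$\frac1y\big\langle U\cdot(\rho\beta+(I-M)w)\big\rangle=\frac1n\langle\operatorname{div}MU\rangle+\frac1n\sum_\mu\big\langle\delta(h_\mu)\,\sigma^\mu\xi^\mu\cdot MU\big\rangle+o(1).\tag{19}$$
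We take in turn
$$U=w-m,\quad PM(w-m),\quad P\beta,\quad m,\quad LB.$$
Each field $MU$ is bounded on $\Omega$ in the coordinates $x$. The $o(1)$ in (19) is the term containing $\nabla\chi$, which is at most $K\,\Pi(\mathcal V\setminus\Omega_0)/\Pi(\mathcal V\cap\Omega_0)$.

For $U\perp B$ we have $\sigma^\mu\xi^\mu\cdot MU=g_\mu\cdot MU-t_\mu\,\beta\cdot U/L^2$, and the second part is negligible by Lemma 5. For $U=LB$ the product is $t_\mu(1-b)-g_\mu\cdot\beta$. So Lemma 5 applies in all five cases. Using (7) and Lemma 4, and writing $\eta=1-yV$, we obtain up to $o(1)$
$$\begin{aligned}
s^2-yd/n&=\eta\operatorname{tr}M\Gamma,\\
\operatorname{tr}M\Gamma-(1-v)\,yd/n&=\eta\operatorname{tr}M^2\Gamma,\\
\bar\rho\,|\beta|^2+\beta\cdot m&=\eta\;m\cdot M\beta,\\
\bar\rho\,\beta\cdot m+|m|^2-y\hat\alpha D\operatorname{tr}(M\Gamma)/s^2&=\eta\;m\cdot Mm,\\
\bar\rho L^2b-y\hat\alpha A/\bar\rho&=-\eta\;\beta\cdot m.
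\end{aligned}$$

Whp $1/V$ lies in a fixed compact subset of $(0,\infty)$. The equations hold simultaneously on any finite grid of values $y$ in this set. Refine the grid slowly and choose the point nearest to $1/V$. Then $\eta\to0$ and $y\hat\alpha\simeq s^2/C$.

The first and last equations become
$$s^2\simeq yd/n,\qquad \bar\rho^2L^2b\simeq s^2A/C.\tag{20}$$
The other three, together with (7), give
$$\hat q\,C=(1-u)A+(1-v)D+o(1).$$
By (3) this is (2), up to $o(1)$. Lemma 1 then yields $\hat q-q(u,v)\to0$.

From (20) and the definition of $\hat\alpha$,
$$\sqrt{\frac2\pi}\,\frac s{\bar\rho}\simeq\frac d{nC},\qquad \frac s{\bar\rho}\simeq L\sqrt{\frac{bC}A}.\tag{21}$$
Eliminating $s/\bar\rho$ gives (4).

On $\Omega$ we have $L\epsilon=|w|/(\pi\rho)+o(1)$. By Lemma 4 and (14), $\rho$ concentrates at $\bar\rho$ and $|w|^2$ at $s^2(1+\hat q)$. Lemma 2 removes the cutoff, so
$$L\epsilon_G\simeq\frac{s\sqrt{1+\hat q}}{\pi\bar\rho}.$$
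With (21) this is (5).

Finally, $d^2/b$ decreases strictly from $\infty$ to 0, with logarithmic slope $-(2v+u)\le-u_0$ near $\kappa_0$. If $q\to q_\infty$, then (4) fixes $\kappa$ up to a factor $1+o(1)$. ∎

## 4 Bayesian learning

Let $\epsilon_B$ be the error of the majority vote under $\nu_*$. Let $\epsilon_{CP}$ be the error of the central-point perceptron $\nu_*(J)$.

### 4.1 Relation to the Gibbs case

Both errors follow from the order parameters already found.

**Theorem 2.** *Under (H), with $\kappa$ and $q$ as in either part of Theorem 1, both $\epsilon_B$ and $\epsilon_{CP}$ equal $(c_B(q)+o(1))\,d(\kappa)/p$.*

*Proof.* By Lemma 2, the mean of $x$ under $\nu_*$ is $(\bar\rho,m)+o(1)$. Hence $L\epsilon_{CP}=|m|/(\pi\bar\rho)+o(1)$.

For a test pattern $(t,g)$, the weight of the wrong votes is $\nu_*(h<0)$. So $L\epsilon_B$ is the measure of the set $\{\nu_*(h<0)>\frac12\}$ under
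$$\sqrt{2/\pi}\,e^{-t^2/2L^2}dt\otimes\mathbb P_g.$$
By Lemma 2, $\nu_*(h<0)-\nu(h<0)\to0$ in $L^1$ of this measure. By Lemmas 3 and 4 and the bound $\mathbb E_g\nu(h<0)\le Ke^{-t}$, so does
$$\nu(h<0)-\Phi\big(-(t\bar\rho+g\cdot m)/s\big).$$
The set where this value of $\Phi$ is within $\vartheta$ of $\frac12$ has measure $O(\vartheta)$. Therefore
$$L\epsilon_B=\sqrt{\frac2\pi}\int_0^\infty\mathbb P_g(t\bar\rho+g\cdot m<0)\,dt+o(1)=\frac{|m|}{\pi\bar\rho}+o(1).$$
Now use $|m|=s\sqrt{\hat q}$ and (21). ∎

### 4.2 Uniform prior

The uniform prior on the sphere, used in [1], is equivalent to $\mathbf C^S=I$. Then $\Lambda=\mathbf C^P$.

**Corollary 1.** *Let $N\to\infty$ and $\alpha=p/N\to\infty$ in any manner, with $\lambda_{\max}(\Lambda)/\lambda_{\min}(\Lambda)=o(\alpha^2)$. Then for every teacher*
$$\epsilon_G\simeq c_G(1)/\alpha,\qquad \epsilon_B\simeq\epsilon_{CP}\simeq c_B(1)/\alpha.$$

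*Proof.* We have $\kappa_0/(\lambda_{\max}+\kappa_0)\le b(\kappa_0)\le\alpha^{-2}$, so $\kappa_0=o(\lambda_{\min})$. Near $\kappa_0$ this gives $\|I-M\|\to0$. Hence $d\simeq N$, $u\to1$, $v\to0$ and $q\to1$. ∎

All sequences are allowed, so this includes the order of limits used in [1], first $N\to\infty$ and then $\alpha\to\infty$. It covers their two-segment model for all pattern and teacher correlations $c_p,c_t\in(-1,1)$.

The same model shows that the exponent 2 is sharp. There $\Lambda$ has eigenvalues $1\pm|c_p|$, each of multiplicity $N/2$. For fixed $|c_t|<1$, the transformed teacher has squared norm $O(1-|c_p|)$ in the smaller eigenspace. If $1-|c_p|=o(\alpha^{-2})$, then $\kappa_0$ is of order $\alpha^{-2}$. Near $\kappa_0$ we get $u\to1$ and $v\to0$, but $d\simeq N/2$. All three errors are then halved.

### 4.3 Matched prior

Let the teacher be drawn from the prior, so that the majority vote is the optimal algorithm. Let $T$ be its squared norm in the isotropic coordinates, before normalization. Let $\kappa_1$ solve $d(\kappa)\operatorname{tr}\Lambda=p^2\kappa$.

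**Corollary 2.** *Suppose $1\ll d(\kappa_1)\ll p$, and $v\le1-2u_0$ near $\kappa_1$ for a fixed $u_0>0$. Then*
$$\epsilon_B\simeq c_B(1)\frac{d(\kappa)}p,\qquad \epsilon_G\simeq\sqrt2\,\epsilon_B,\qquad\text{where}\quad T\,d(\kappa)=\frac2\pi C(1)^2p^2\kappa.$$

*Proof.* Let $M_j$ be the eigenvalues of $M$, and let $z_j$ be the standardized coordinates of the teacher. Then
$$b=\frac\kappa T\sum_jz_j^2M_j,\qquad u=\frac{\sum_jz_j^2M_j^2}{\sum_jz_j^2M_j}.$$
Both sums have variance at most $2d$. So $b\simeq\kappa d/T$ and $u+v\to1$ near $\kappa_1$. The variable $\ln(T/\operatorname{tr}\Lambda)$ is tight, and hence so is $\ln(\kappa_0/\kappa_1)$. Theorems 1 and 2 therefore apply conditionally on the teacher, with $q_\infty=1$. ∎

Thus the Opper–Haussler law holds for all such spectra once $N$ is replaced by $d(\kappa)$.

### 4.4 Power-law prior

Take $N\ge p$ and eigenvalues $\lambda_j=j^{-a}$ with $a>1$. Let the teacher have components $B_j^2=B_0\,j^{-1-2ar}$ with $r>0$, $r\ne\frac12$. These are the source and capacity conditions of [15].

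Comparing sums with integrals gives $d\simeq d_0\kappa^{-v}$ and $b\simeq b_0\kappa^u$, together with convergence of the slopes, where
$$v=\frac1a,\quad u=\min(2r,1),\quad d_0=\frac{\pi}{a\sin(\pi/a)},\quad
b_0=\begin{cases}\dfrac{\pi B_0}{a\sin2\pi r},&r<\frac12,\\[2mm] \sum_jB_j^2/\lambda_j,&r>\frac12.\end{cases}$$
So $d(\kappa_0)$ is of order $p^{2v/(u+2v)}$, and (H) holds. Solving (4) gives the following.

**Corollary 3.** *With $q=q(u,v)$,*
$$\epsilon_G\simeq c_G(q)\;d_0^{\frac u{u+2v}}\left(\frac{2b_0C(q)^3}{\pi A(q)}\right)^{\frac v{u+2v}}p^{-\frac u{u+2v}},\qquad \epsilon_B\simeq\epsilon_{CP}\simeq\sqrt{\frac q{1+q}}\;\epsilon_G.$$

The exponent equals $a\bar r/(1+a\bar r)$ with $\bar r=\min(r,\frac12)$. This is the value predicted in [15] for the maximal-margin classifier.

As $(u,v)$ ranges over $(0,1)^2$, the root $q$ takes every positive value. Hence every Gibbs constant in $(\frac12,1)$ and every Bayes constant in $(0,1)$ occurs. The classical ratio $\epsilon_G/\epsilon_B=\sqrt2$ is confined to the line $u+v=1$. For $u$ and $v$ close to 1, voting beats Gibbs learning by an arbitrarily large factor.

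## 5 Conclusions

Structure acts on the asymptotic learning curve in two ways. It replaces $N$ by an effective dimension, and it selects the constant through the equation $uA+vD=C$. The insensitivity to correlations found in [1] is the case $(u,v)=(1,0)$. The same constants appear along the whole line $u+v=1$, which contains the matched priors, and nowhere else. Under (H), the central-point perceptron always performs as well as the majority vote to leading order in $d/p$.

Three limitations remain. The patterns here are Gaussian, whereas [1] starts from binary patterns and treats their fields as Gaussian. We have considered only the regime of small error, and not finite $\alpha$. Finally, when $q(u,v)$ keeps varying near $\kappa_0$, the theorems hold, but we have not shown that (2) and (4) determine $\kappa$ uniquely.
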